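\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\title{\textbf{Uniqueness, integral formula and thermodynamic limit\\ for elliptic SOS models with domain walls\\ and a reflecting end}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We solve Lamers' functional equation for the elliptic \textsc{sos} model with domain walls and one reflecting end, for every system size and all parameters at which the model is defined. Up to scale the solution is unique among arbitrary functions, except when the crossing parameter has finite order and the inhomogeneities contain a complete string. In that case we find all regular solutions. We then give a new multiple-integral formula for the partition function, which yields its large-size asymptotics with an explicit constant factor and an exponentially small error. Asymptotics including the constant are also obtained in all three regimes of the trigonometric degeneration.
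\end{abstract}

\begin{center}\small Keywords: elliptic \textsc{sos} models, functional equations, reflecting end, thermodynamic limit\end{center}

\tableofcontents

\section{Introduction}

Baxter's elliptic \emph{solid-on-solid} (\textsc{sos}) model \cite{Bax} is a model of random heights on a square lattice. It can be viewed as a six-vertex model whose weights are theta functions of a spectral parameter and of the local height \cite{Fel}. For the six-vertex model, \emph{domain-wall} boundaries turn the partition function into a determinant \cite{Kor,Ize}, and this remains so if one wall is replaced by a \emph{reflecting end} \cite{Tsu}. The latter determinant was extended to trigonometric \textsc{sos} models by Filali and Kitanine \cite{FK}, and to the elliptic model by Filali \cite{Fil}.

Lamers \cite{Lam15} studied the elliptic model on a $2L\times L$ lattice by the algebraic-functional method of \cite{Gal10,GL}. He derived a linear functional equation for the partition function, stated that for generic parameters it has a unique analytic solution up to scale, and wrote this solution as an $L$-fold contour integral. His argument for uniqueness uses two assertions about determinants, which were checked for $L\le7$ and $L\le 9$ respectively. The method was later made rigorous for the six-vertex model with four domain walls; see the review \cite{Lam18}, which also rewrites the reflecting-end partition function as a sum of $2^L$ terms. We know of no complete proof of uniqueness in the elliptic reflecting case.

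The integral formula of \cite{Lam15} was motivated by the homogeneous and thermodynamic limits, both of which were left open. For the six-vertex model with four domain walls the free energy was found in \cite{KZ,Zin}, and finer asymptotics were proved in \cite{BF,BL}; recent developments include \cite{Ste,Buf,LZ}. For the six-vertex model with a reflecting end, Ribeiro and Korepin \cite{RK} obtained the free energy in the disordered regime by fitting a solution of the Liouville equation to special values, and proposed a formula for the ferroelectric regime. We are not aware of corresponding results for the elliptic model.

Here we first put the uniqueness theorem in its optimal form. We remove the restrictions on $L$, on the parameters and on the class of functions, and determine exactly when uniqueness fails. Next we derive an integral formula in which the number of integrations does not grow with $L$. Its first term gives the partition function up to an exponentially small relative error, uniformly in the inhomogeneities. Finally we treat the trigonometric degeneration, proving the disordered free energy of \cite{RK} and correcting the ferroelectric one.

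Several of our tools have precedents. Equations of the present type were treated as linear systems in \cite{Gal16,BS}, and determinants of discrete Wronskians represent the six-vertex domain-wall partition function in \cite{MPT}. Our integral formula is modelled on the Geronimo--Case--Borodin--Okounkov identity \cite{BO}. The passage from the determinant to a gas of particles is due to Zinn-Justin \cite{Zin}. Comparison of that gas with a solvable one is used, for four domain walls, in \cite{BL} and, with Cauchy-type reference determinants, by Liao and Zhang \cite{LZ}.

\paragraph{Outline.} Section~\ref{sec:setup} recalls the model and its functional equation. The results are collected at the beginning of Section~\ref{sec:results}. We factorize the equation in Section~\ref{sec:fact} and solve it in Section~\ref{sec:uniq}. The integral formula and the thermodynamic limit follow in Sections \ref{sec:int} and~\ref{sec:thermo}, and Section~\ref{sec:concl} lists what remains open. The appendices contain the facts we need about theta functions, a normalization, and the analysis of the disordered regime.

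\section{Set-up}\label{sec:setup}

Our conventions are those of \cite{Lam15}. Fix $\tau$ with $\im\tau>0$, put $\omega\coloneqq-\I\pi\tau$, and let
\begin{equation}\label{f}
[x]\coloneqq f(x)\coloneqq\sinh x\,\prod_{n\ge1}(1-\E^{-2n\omega})(1-\E^{2x-2n\omega})(1-\E^{-2x-2n\omega})\ .
\end{equation}
This odd theta function has simple zeroes on the lattice $\Lambda\coloneqq\I\pi\mathbb Z+\omega\mathbb Z$. We abbreviate $[x,y,\dots]\coloneqq[x][y]\cdots$ and $[x\pm y]\coloneqq[x+y,x-y]$.

\subsection{Bulk and reflecting end}

Let $e_\pm$ be the standard basis of $\C^2$, and $h\,e_\pm=\pm e_\pm$. The dynamical $R$-matrix is
\begin{equation}
R(\lambda,\theta)=\begin{pmatrix}a&0&0&0\\0&b_+&c_+&0\\0&c_-&b_-&0\\0&0&0&a\end{pmatrix},\qquad
a=[\lambda+\gamma]\ ,\quad b_\pm=\frac{[\lambda][\theta\mp\gamma]}{[\theta]}\ ,\quad c_\pm=\frac{[\gamma][\theta\mp\lambda]}{[\theta]}\ ,
\end{equation}
where, in this formula only, $\mp$ is a choice of sign. The reflecting end carries the diagonal matrix $K(\lambda)$ with entries $k_+=[\zeta+\lambda,\theta+\zeta-\lambda]/[\theta+\zeta+\lambda]$ and $k_-=[\zeta-\lambda]$. Given inhomogeneities $\mu_1,\dots,\mu_L$, set $\theta_j\coloneqq\theta-\gamma\sum_{i>j}h_i$. The double-row monodromy matrix is
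\begin{equation}\label{mono}
R_{01}(\lambda-\mu_1,\theta_1)\cdots R_{0L}(\lambda-\mu_L,\theta_L)\ K_0(\lambda)\ R_{L0}(\lambda+\mu_L,\theta_L)\cdots R_{10}(\lambda+\mu_1,\theta_1)\ ,
\end{equation}
and $\mathcal B(\lambda)$ denotes its upper right entry in the auxiliary space~$0$. Our only standing assumption is that the weights $c_\pm$ do not vanish identically and that the $R$-matrices in \eqref{mono} are defined:
\begin{equation}\label{standing}
[\gamma]\ne0\ ,\qquad[\theta+j\gamma]\neq0\quad\text{for }|j|<L\ .
\end{equation}

\subsection{Domain walls and the partition function}

The partition function is $\cZ(\lambda_1,\dots,\lambda_L)\coloneqq\langle{-}\cdots{-}|\,\mathcal B(\lambda_1)\cdots\mathcal B(\lambda_L)\,|{+}\cdots{+}\rangle$. The operators $\mathcal B(\lambda_j)$ commute. Throughout we write
\begin{equation}
\eta\coloneqq\frac\gamma2\ ,\quad u_j\coloneqq\lambda_j+\eta\ ,\quad t\coloneqq\theta+(L-1)\gamma\ ,\quad P(x)\coloneqq\prod_{j=1}^L[x\pm\mu_j]\ ,\quad\chi(x)\coloneqq[\zeta+x,\theta+\zeta-x]\ .
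\end{equation}

\paragraph{Functional equation.} By \cite[Theorem 1]{Lam15}, $Z=\cZ$ solves
\begin{equation}\label{FE}
\sum_{\nu=0}^L\frac{[2\lambda_\nu]}{[\theta+\zeta+\lambda_\nu]}\,M_\nu\ Z(\lambda_0,\dots,\widehat{\lambda_\nu},\dots,\lambda_L)=0\ ,
\end{equation}
where the hat marks an omitted argument. In the present variables the coefficients are
\begin{equation}\label{M}
\begin{aligned}
M_0={}&\frac{[\gamma,t+\gamma-2u_0]}{[t,2u_0,2u_0-\gamma]}\,\chi(\eta-u_0)P(u_0+\eta)+\frac{[t+\gamma]}{[t,2u_0]}\,\chi(u_0+\eta)P(u_0-\eta)\\
&-\frac{\chi(u_0-\eta)P(u_0+\eta)}{[2u_0-\gamma]}\prod_{j=1}^L\frac{[u_0-\gamma\pm u_j]}{[u_0\pm u_j]}\ ,\\
M_i={}&\sum_{z\in\{u_i,-u_i\}}\frac{[\gamma,t+z-u_0]}{[t,2z,z-u_0]}\,\chi(z-\eta)P(z+\eta)\prod_{\substack{j=1\\j\ne i}}^L\frac{[z-\gamma\pm u_j]}{[z\pm u_j]}\ ,\qquad1\le i\le L\ .
\end{aligned}
\end{equation}
We call $Z$ \emph{regular} if it is $\prod_j[2\lambda_j]/[\theta+\zeta+\lambda_j]$ times an entire function, as is the case for $\cZ$.

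\paragraph{Determinant.} Put $D(u,\mu)\coloneqq[u+\eta\pm\mu,u-\eta\pm\mu]$. Filali's formula \cite{Fil} reads
\begin{equation}\label{Filali}
\cZ=\mathcal P\,\det_{1\le i,j\le L}G(u_i,\mu_j)\ ,\qquad G(u,\mu)\coloneqq\frac{f'(0)\,[\gamma,2u,2\mu]}{2\,D(u,\mu)}\ ,
\end{equation}
with the factorized prefactor
\begin{equation}\label{P}
\begin{aligned}
\mathcal P&\coloneqq C_L\prod_{i=1}^L\frac{2\,[2\lambda_i]}{f'(0)\,[\theta+\zeta+\lambda_i,2u_i,2\mu_i]}\ \frac{\prod_{i,j}D(u_i,\mu_j)}{\prod_{i<j}[u_i\pm u_j,\mu_j\pm\mu_i]}\ ,\\
C_L&\coloneqq\prod_{m=1}^L\chi(-\mu_m)\,\frac{[\theta-m\gamma]}{[\theta+(L+1-2m)\gamma]}\ .
\end{aligned}
\end{equation}
Since conventions differ, we rederive it with this normalization in Appendix~\ref{app:norm}.

\section{Functional equation and integral formula}\label{sec:results}

Let $\Theta_n$ be the $(n+1)$-dimensional space of even entire functions with the quasiperiodicity of $[x]^{2n}$, see Appendix~\ref{app:theta}. The discrete Wronskian with $P$ is the linear map
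\begin{equation}\label{W}
W\colon\Theta_L\to\Theta_{2L-2}\ ,\qquad(Wg)(u)\coloneqq\frac{P(u+\eta)\,g(u-\eta)-P(u-\eta)\,g(u+\eta)}{[2u]}\ .
\end{equation}
Denote its image by $U$. If $\gamma$ has finite order $N$ in $\C/\Lambda$, a \emph{complete string} consists of $N$ of the $\mu_j$ that, up to individual signs and modulo $\Lambda$, have the form $\mu,\mu+\gamma,\dots,\mu+(N-1)\gamma$. Let $d$ be the largest number of complete strings that can be formed using each index $j$ at most once. If $\gamma$ has infinite order, put $d\coloneqq0$. We will see that $\dim U=L-d$.

\begin{theorem}[Solutions of the functional equation]\label{thm:uniq}
Let $L\ge1$ and let all parameters be arbitrary subject to \eqref{standing}. Consider the functions
\begin{equation}\label{sol}
\prod_{j=1}^L\frac{[2\lambda_j]}{[\theta+\zeta+\lambda_j]}\ \frac{\det_{1\le j,k\le L}w_k(u_j)}{\prod_{i<j}[u_i\pm u_j]}\ ,
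\end{equation}
where $w_1,\dots,w_{L-d}$ is a basis of $U$ and the remaining $w_k\in\Theta_{2L-2}$ are arbitrary.
\begin{enumerate}
\item[i)] If $d=0$, every function $Z\colon\C^L\to\C$ that satisfies \eqref{FE} almost everywhere is almost everywhere equal to a constant multiple of \eqref{sol}.
\item[ii)] For any $d$ the functions \eqref{sol} span the space of regular solutions, which has dimension $\binom{L+d-1}{d}$.
\end{enumerate}
Thus the solution is unique up to scale if and only if the $\mu_j$ contain no complete string.
\end{theorem}

In (i) the function $Z$ need not be symmetric, continuous or even measurable. Coinciding inhomogeneities are allowed. For instance, if all $\mu_j$ equal $\mu$, uniqueness fails only when $L\ge2$, $2\gamma\in\Lambda$ and $2\mu\in\gamma+\Lambda$.

For the next two results we take $0<\gamma<\omega$ real, and
\begin{equation}\label{window}
\max_i|\re u_i|+\max_j|\re\mu_j|<\eta\ .
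\end{equation}
For real parameters this says that all $\lambda_i+\mu_j$ and $\lambda_i-\mu_j$ lie in $(-\gamma,0)$. If $\im\theta=\pi/2$ the weights $a$, $-b_\pm$ and $c_\pm$ are then positive. The rest of a real period is the window $(0,\omega-\gamma)$, where $a,b_\pm,c_\pm>0$. It is covered as well, since $G$ merely changes sign under $(\gamma,u)\mapsto(\omega-\gamma,u-\omega/2)$, which maps the second window to the first.

Let $\sn,\cn,\dn$ be the Jacobi functions of nome $\E^{-\gamma}$, with modulus $\mathsf k\in(0,1)$, and let $\vartheta\coloneqq\sum_{n\in\mathbb Z}\E^{-\gamma n^2}$. Note that this elliptic curve is fixed by $\gamma$ rather than $\tau$. Define
\begin{equation}\label{XY}
X(u)\coloneqq-\mathsf k\sn^2(\I\vartheta^2u)\ ,\quad Y(u)\coloneqq-\I\vartheta\,\mathsf k\sn(\I\vartheta^2u)\cn(\I\vartheta^2u)\ ,\quad G^\circ(u,\mu)\coloneqq\frac{Y(u)\,Y(\mu)}{1-X(u)X(\mu)}\ ,
\end{equation}
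and put $x_i\coloneqq X(u_i)$, $y_j\coloneqq X(\mu_j)$. By Cauchy's determinant,
\begin{equation}\label{Z0}
\cZ^\circ\coloneqq\mathcal P\det G^\circ(u_i,\mu_j)=\mathcal P\,\prod_{i=1}^LY(u_i)Y(\mu_i)\ \frac{\prod_{i<j}(x_i-x_j)(y_i-y_j)}{\prod_{i,j}(1-x_iy_j)}
\end{equation}
is completely factorized. We write
\begin{equation}\label{R}
\cZ=\cZ^\circ\,\cR_L\ ,\qquad\cR_L\coloneqq\frac{\det G(u_i,\mu_j)}{\det G^\circ(u_i,\mu_j)}\ ,
\end{equation}
where $\cZ^\circ$ and $\cR_L$ are extended by continuity to coinciding or vanishing arguments. Finally set
\begin{gather}
r_n\coloneqq1+\frac{\sinh n(\omega-2\gamma)}{\sinh n\omega}>0\ ,\qquad E\coloneqq\prod_{n\ge1}r_n\ ,\qquad V(z)\coloneqq\sum_{n\ge1}\frac{\sinh n(\omega-2\gamma)}{\sinh n(\omega-\gamma)}\,\E^{-2nz}\ ,\label{rEV}\\
\beta(z)\coloneqq\prod_{i=1}^L\frac{X(z)-x_i}{1-X(z)\,y_i}\ ,\qquad\tilde\beta(z)\coloneqq\prod_{i=1}^L\frac{X(z)-y_i}{1-X(z)\,x_i}\ ,\qquad\varepsilon\coloneqq\min(\gamma,\omega-\gamma)\ .
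\end{gather}

\begin{theorem}[Multiple-integral formula]\label{thm:int}
Assume \eqref{window}. Choose $0<c<\eta-\max_j|\re\mu_j|$ and $0<c'<\eta-\max_i|\re u_i|$ with $\eta-\varepsilon<c+c'<\eta$, which is always possible. Then $\cZ=\cZ^\circ\,\cR_L$ with
\begin{equation}\label{int}
\cR_L=E\sum_{m\ge0}\frac{(-1)^m}{m!}\int\!\frac{\D^mz\ \D^mz'}{(\I\pi)^{2m}}\ \det_{1\le a,b\le m}G^\circ(z_a,z'_b)\,\prod_{a=1}^mV(z_a+z'_a)\,\beta(z_a)\,\tilde\beta(z'_a)\ ,
\end{equation}
where each $z_a$ runs from $c$ to $c+\I\pi$ and each $z'_a$ from $c'$ to $c'+\I\pi$. The series converges absolutely.
\end{theorem}

The determinant in \eqref{int} factorizes as in \eqref{Z0}. The system size enters the series only through $\beta$ and $\tilde\beta$, which simply become $L$th powers in the homogeneous limit. For real parameters the term $m=0$ dominates.

\begin{theorem}[Thermodynamic limit]\label{thm:thermo}
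Let the $u_i$ and $\mu_j$ be real and satisfy \eqref{window}. Then $0\le x_iy_i<1$. Put
\begin{equation}\label{rho}
\varrho\coloneqq\prod_{i=1}^L\left(1-\frac{(1-\mathsf k^2)(1-x_iy_i)}{(1+\mathsf kx_i)(1+\mathsf ky_i)}\right),\qquad\alpha\coloneqq\min\Big(1,\frac{2(\omega-\gamma)}\gamma\Big)\ .
\end{equation}
There is a constant $C$, depending only on $\gamma$ and $\omega$, such that
\begin{equation}\label{bound}
|\cR_L/E-1|\le C\varrho^{\alpha}\ ,
\end{equation}
with an extra factor $1+|\log\varrho|$ on the right if $\gamma=2\omega/3$. In particular $\cZ=E\,\cZ^\circ\,(1+O(\E^{-cL}))$ for some $c>0$, uniformly when \eqref{window} holds with a fixed margin. If $\gamma\ne\omega/2$ then also $|\cR_L/E-1|\ge C^{-1}L^{-3}\varrho$, so the exponential rate is exact for such $\gamma\le2\omega/3$.
\end{theorem}

In the homogeneous case $u_i=u$, $\mu_j=\mu$, the product \eqref{Z0} is $(-1)^{L(L-1)/2}$ times
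\begin{equation}\label{hom}
C_L\left(\frac{2\,[2\lambda]\,Y(u)Y(\mu)}{f'(0)[\theta+\zeta+\lambda,2u,2\mu]}\right)^{\!L}\left(\frac{D(u,\mu)}{1-X(u)X(\mu)}\right)^{\!L^2}\left(\frac{X'(u)X'(\mu)}{f'(0)^2[2u,2\mu]}\right)^{\!L(L-1)/2}.
\end{equation}
The modulus of $\E^{-x^2/\omega}[x]$ has period $\omega$, which gives the growth of $C_L$. If $\im\theta\notin\pi\mathbb Z$ and $\chi(-\mu)[\theta+\zeta+\lambda]\ne0$ we obtain the free energy:
\begin{equation}
\lim_{L\to\infty}\frac{\log|\cZ|}{L^2}=\frac{\gamma\,(\eta-\re\theta)}{\omega}+\log\left(\frac{D(u,\mu)}{f'(0)\,(1-X(u)X(\mu))}\sqrt{\frac{X'(u)X'(\mu)}{[2u,2\mu]}}\,\right).
\end{equation}

\paragraph{Trigonometric degeneration.} As $\omega\to\infty$ we get $[x]=\sinh x$, and \eqref{Filali} remains valid. Omitting all factors that contain $\theta$ gives Tsuchiya's six-vertex partition function. There are three regimes. In each we specify a Cauchy kernel $G^\circ$, so that $\cZ^\circ\coloneqq\mathcal P\det G^\circ(u_i,\mu_j)$ factorizes, and we define $\cR_L$ by \eqref{R}.

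\begin{theorem}[Trigonometric regimes]\label{thm:trig}
Let $[x]=\sinh x$, and fix $\gamma$ and $\delta>0$. The following hold as $L\to\infty$, uniformly in the $\lambda_i$ and $\mu_j$, for some $c>0$.
\begin{enumerate}
\item[i)] \emph{Antiferroelectric.} Let $\gamma>0$, and let $u_i,\mu_j$ be real with $|u_i|+|\mu_j|\le\eta-\delta$. With $G^\circ$ as in \eqref{XY},
$\cR_L=\prod_{n\ge1}(1+\E^{-2n\gamma})+O(\E^{-cL})$.
\item[ii)] \emph{Ferroelectric.} Let $\gamma>0$, and let $\lambda_i,\mu_j$ be real with $|\mu_j|+\delta\le\lambda_i\le1/\delta$. With $G^\circ=\sinh2\mu/(\cosh2\lambda-\cosh2\mu)$,
$\cR_L=\prod_{n\ge1}(1-\E^{-2n\gamma})+O(\E^{-cL})$.
\item[iii)] \emph{Disordered.} Let $\gamma=\I\pi/\xi$ with $\xi>1$, and let $a_i\coloneqq\pi u_i/\gamma$ and $b_j\coloneqq\pi\mu_j/\gamma$ be real with $|a_i|+|b_j|\le\pi/2-\delta$. With $G^\circ=(\pi/\gamma)\sin a\sin b/(1-\sin^2a-\sin^2b)$,
\begin{equation}\label{dis}
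\cR_L=(E_\xi+o(1))\,A^\kappa\ ,\qquad A\coloneqq\sum_{i=1}^L(1-\sin^2a_i-\sin^2b_i)\ ,\qquad\kappa\coloneqq\frac1{24}-\frac1{12\,\xi(\xi-1)}\ .
\end{equation}
In terms of $r(k)\coloneqq1+\frac{\sinh((\xi-2)\pi k/2)}{\sinh(\xi\pi k/2)}$ and $\ell(x)\coloneqq\frac1\pi\int_0^\infty\cos(kx)\log r(k)\,\D k$, the constant is
\begin{equation}\label{Exi}
E_\xi=\frac{4^\kappa}{r(0)^{1/4}}\exp\left(\frac12\int_0^\infty x\,\ell(x)^2\,\D x-\frac1{2\pi}\int_0^\infty\log r(k)\,\re\frac{\Gamma'}{\Gamma}\Big(\frac{1+\I k}2\Big)\D k\right).
\end{equation}
\end{enumerate}
\end{theorem}

In the homogeneous case $\lim|\cZ/C_L|^{1/L^2}$ is therefore given, in (iii) and (ii) respectively, by
\begin{equation}
\frac{\xi\,|D(u,\mu)|}{\cos(a+b)\cos(a-b)}\left|\frac{\sin2a\,\sin2b}{[2u,2\mu]}\right|^{1/2}\qquad\text{and}\qquad[\lambda+\gamma\pm\mu]\,\sqrt{\frac{[2\lambda]}{[2\lambda+\gamma]}}\ .
\end{equation}
The first expression is the one predicted in \cite{RK}. In the ferroelectric regime, the value proposed there from a single dominant configuration is $[\lambda+\gamma-|\mu|]\,[\lambda+|\mu|,\lambda+\gamma+|\mu|]^{1/2}$. This is strictly too small, because $[x+\gamma]/[x]$ decreases for $x>0$ and $\lambda+|\mu|<2\lambda$.

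As an illustration of \eqref{Exi}, take the ice point $\xi=3/2$, $a_i=b_j=0$, where $\kappa=-5/72$ and numerically $E_\xi\approx0.928$. Here the six-vertex model counts vertically symmetric alternating-sign matrices \cite{Kup}. Their numbers $1,3,26,646$ give $L^{5/72}\,\cR_L\approx0.912,\ 0.920,\ 0.923,\ 0.924$ for $L=1,\dots,4$.

\subsection{Factorization of the coefficients}\label{sec:fact}

For $v\in\C$ define
\begin{equation}\label{Delta}
\phi_v(x)\coloneqq\frac{[x+\eta+t-v,\,x+\eta+v]}{[t]}\,\chi(x)\ ,\qquad(\Delta_vQ)(x)\coloneqq\frac{\phi_v(x)\,Q(x-\eta)-\phi_v(-x)\,Q(x+\eta)}{[2x]}\ .
\end{equation}
Up to a constant, $\phi_v$ is a product of four factors $[x+\cdots]$ whose shifts add up to $L\gamma$. For $Q\in\Theta_L$ the numerator in \eqref{Delta} is therefore odd with the quasiperiodicity of $[x]^{2L+4}$, so $\Delta_v$ acts on $\Theta_L$. The same reasoning justifies \eqref{W}. The $\Delta_v$ are Sklyanin's difference operators \cite{Skl} in the factorized form of Rains \cite{Rai}. Our key observation is that \eqref{M} is built from $W$ and $\Delta_v$.

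\begin{proposition}[Factorization]\label{prop:fact}
Let $Q_\nu(x)\coloneqq\prod_{\rho\ne\nu}[x\pm u_\rho]\in\Theta_L$, where $0\le\nu,\rho\le L$. Then
$M_\nu=-(W\Delta_{u_0}Q_0)(u_\nu)/Q_\nu(u_\nu)$.
\end{proposition}

\begin{proof}
Composing \eqref{W} and \eqref{Delta}, and using that $P$ and $Q$ are even, gives
\begin{equation}\label{WD}
(W\Delta_vQ)(u)=\sum_{z\in\{u,-u\}}\frac{P(z+\eta)}{[2z,2z-\gamma]}\Big(\phi_v(z-\eta)\,Q(z-\gamma)-\phi_v(\eta-z)\,Q(z)\Big)\ .
\end{equation}
Take $v=u_0$ and $Q=Q_0$. For $z\in\{u_i,-u_i\}$ with $i\ge1$ we have $Q_0(z)=0$ and
\[
Q_0(z-\gamma)=-[\gamma,2z-\gamma]\prod_{j\ne0,i}[z-\gamma\pm u_j]\ ,\qquad Q_i(u_i)=[z\pm u_0]\prod_{j\ne0,i}[z\pm u_j]\ ,
\]
while $\phi_{u_0}(z-\eta)=[t+z-u_0,z+u_0]\,\chi(z-\eta)/[t]$. This yields $M_i$. For $u=u_0$ we have $\phi_{u_0}(-u_0-\eta)=0$, and the three terms of $M_0$ come from
\begin{gather*}
\phi_{u_0}(\eta-u_0)=\frac{[t+\gamma-2u_0,\gamma]}{[t]}\,\chi(\eta-u_0)\ ,\qquad\phi_{u_0}(\eta+u_0)=\frac{[t+\gamma,2u_0+\gamma]}{[t]}\,\chi(u_0+\eta)\ ,\\
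\phi_{u_0}(u_0-\eta)=[2u_0]\,\chi(u_0-\eta)\ .\qedhere
\end{gather*}
\end{proof}

Trade $Z$ for the function $\Psi$ defined by
\[
Z=\prod_{j=1}^L\frac{[2\lambda_j]}{[\theta+\zeta+\lambda_j]}\ \frac{\Psi(u_1,\dots,u_L)}{\prod_{i<j}[u_i\pm u_j]}\ .
\]
By Proposition~\ref{prop:fact}, equation \eqref{FE} becomes
\begin{equation}\label{wedge}
(w\wedge\Psi)(u_0,\dots,u_L)\coloneqq\sum_{\nu=0}^L(-1)^\nu\,w(u_\nu)\,\Psi(u_0,\dots,\widehat{u_\nu},\dots,u_L)=0\qquad\text{for }w=W\Delta_{u_0}Q_0\ .
\end{equation}
Since $w\in U$, all functions \eqref{sol} are solutions: \eqref{wedge} is then the expansion of a determinant with dependent rows. For the converse we need some properties of the two factors.

\begin{lemma}[Strings]\label{lem:W}
The kernel of $W$ has dimension $d+1$, so that $\dim U=L-d$.
\end{lemma}

\begin{proof}
Let $\wp$ be the Weierstrass function of $\Lambda$. As $g$ runs through $\Theta_L$, the quotient $g/P$ runs through the rational functions of $\wp$ with poles bounded by the divisor $\mathfrak d=\sum_j(\wp(\mu_j))$ on the Riemann sphere. We have $Wg=0$ if and only if $g/P$ has period $\gamma$. If $\gamma$ has infinite order, this forces $g/P$ to be constant.

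Let $\gamma$ have order $N$. The Weierstrass function of $\Lambda+\gamma\mathbb Z$ is $F(\wp)$ for a rational map $F$ of degree $N$. Counted with multiplicity, the fibres of $F$ are the divisors $\sum_{k=0}^{N-1}(\wp(\mu+k\gamma))$; this is clear for generic $\mu$ and follows for all $\mu$ by continuity. Distinct fibres are disjoint, so there is a largest effective divisor $\mathfrak d'$ with $F^*\mathfrak d'\le\mathfrak d$, and it has degree $d$. The $\gamma$-periodic quotients $g/P$ are the rational functions of $F(\wp)$ with poles bounded by $\mathfrak d'$. They form a space of dimension $d+1$.
\end{proof}

\begin{lemma}[Sklyanin operators]\label{lem:Delta}\leavevmode
\begin{enumerate}
\item[i)] If $[2u]\ne0$, every $\Delta_v$ is a linear combination of $\Delta_u$ and $\Delta_{-u}$.
\item[ii)] For generic $v$ the image of $W\Delta_v$ is all of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
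(i) The $v$-dependent factor of $\phi_v$ is $[x'\pm(v-t/2)]$, where $x'=x+\eta+t/2$. As a function of $x'$ it lies in the two-dimensional space $\Theta_1$. The choices $v=u$ and $v=-u$ give independent elements because $[t,2u]\ne0$.

(ii) Put $z_j=j\gamma-\eta-v$ for $0\le j\le L$. Since $\phi_v(z_0)=0$ and $z_j-\eta=z_{j-1}+\eta$, the vector $((\Delta_vQ)(z_j))_j$ is obtained from $(Q(z_j+\eta))_j$ by a lower bidiagonal matrix. Its diagonal entries are
\[
\delta_j=-\frac{\phi_v(-z_j)}{[2z_j]}=-\frac{[\theta+(L-j)\gamma,\,2v+(1-j)\gamma]}{[t,2z_j]}\,\chi(-z_j)\ .
\]
By \eqref{vdm} it follows that
\[
\det\Delta_v=\prod_{j=0}^L\delta_j\,\prod_{i<j}\frac{[z_i+z_j+\gamma]}{[z_i+z_j]}\ ,
\]
first for generic $\gamma$, and then by continuity for $\gamma$ of finite order too. For generic $v$, \eqref{standing} gives $\delta_1\cdots\delta_L\ne0$. Hence $\Delta_v$ is invertible unless $[\theta+L\gamma]=0$.

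If $[\theta+L\gamma]=0$, then \eqref{standing} gives $[j\gamma]\ne0$ for $1\le j\le L$, so both evaluation maps are bijective. Only $\delta_0$ vanishes, so the image of $\Delta_v$ is the hyperplane $\{g:g(z_0)=0\}$. For generic $v$ this is complementary to $P\in\ker W$.
\end{proof}

\subsection{Uniqueness and its failure}\label{sec:uniq}

Fix $L+1$ points $u_0,\dots,u_L$ and impose \eqref{wedge} for all their orderings. As $\Psi$ has no symmetry yet, this gives $(L+1)!$ equations in $(L+1)!$ unknowns. Their coefficients are the entries of the matrix
\begin{equation}\label{A}
\mathsf A_{\rho\nu}\coloneqq(W\Delta_{u_\rho}Q_\rho)(u_\nu)\ ,\qquad0\le\rho,\nu\le L\ .
\end{equation}
The system resembles the move-to-front rule with Markov-dependent requests, whose spectrum is governed by principal submatrices \cite{DF}. The following elementary statement is all we need.

\begin{lemma}[Automatic antisymmetry]\label{lem:words}
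Let $\mathsf A$ be a square matrix indexed by a set $S$ of $n+1$ letters, with all proper principal minors nonzero. Let $\Psi$ be a function on words of $n$ distinct letters such that
\[
\sum_{\nu=0}^n(-1)^\nu\,\mathsf A_{s_0s_\nu}\,\Psi(s_0,\dots,\widehat{s_\nu},\dots,s_n)=0
\]
for every ordering $(s_0,\dots,s_n)$ of $S$. Then $\Psi$ is antisymmetric. Consequently the space of such $\Psi$ is isomorphic to $\ker\mathsf A$.
\end{lemma}

\begin{proof}
An antisymmetric $\Psi$ is determined by the vector $((-1)^\nu\Psi(s_0,\dots,\widehat{s_\nu},\dots,s_n))_\nu$ for one ordering, and the equations then say that this vector lies in $\ker\mathsf A$. So the second claim follows from the first.

We use induction on $n$, the cases $n\le1$ being trivial. Fix letters $a\ne b$, and for words $I,J$ put $\Psi'(I|J)\coloneqq\Psi(I,a,b,J)+\Psi(I,b,a,J)$. We show that $\Psi'(\,\cdot\,|J)=0$ by a second induction, on the length of $J$, which is at most $n-2$. Let $S'$ be the nonempty set of letters other than $a$, $b$ and those of $J$. For an ordering $I$ of $S'$, add the equations for $(I,a,b,J)$ and $(I,b,a,J)$. They involve the same row of $\mathsf A$. The terms omitting $a$ or $b$ cancel in pairs, and those omitting a letter of $J$ vanish by the second induction. What remains is the system of the lemma for the set $S'$ and the function $\Psi'(\,\cdot\,|J)$. The corresponding submatrix of $\mathsf A$ is invertible, so this function vanishes by the first induction.
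\end{proof}

\begin{lemma}[Principal minors]\label{lem:minors}
If $d=0$, no proper principal minor of \eqref{A} vanishes identically in $u_0,\dots,u_L$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\det(\mathsf A_{\rho\nu})_{0\le\rho,\nu<m}$ with $1\le m\le L$. Suppose it vanishes identically. All functions in the spaces $\Theta_n$ are even, so replacing $u_\rho$ by $-u_\rho$ has only one effect on $\mathsf A$: in row $\rho$ the operator $\Delta_{u_\rho}$ becomes $\Delta_{-u_\rho}$. By Lemma~\ref{lem:Delta}\,(i) and linearity in each row we conclude that
\begin{equation}\label{contra}
\det\big((W\Delta_vQ_\rho)(u_\nu)\big)_{0\le\rho,\nu<m}=0\qquad\text{for all }v,u_0,\dots,u_L\ .
\end{equation}

Choose $v$ as in Lemma~\ref{lem:Delta}\,(ii). By Lemma~\ref{lem:W} the kernel of $W\Delta_v$ is a line $\C\,Q_*$. Fix $u_m,\dots,u_L$ with $Q_*(u_L)\ne0$. Then $W\Delta_v$ is injective on the subspace $\prod_{\rho\ge m}[x\pm u_\rho]\cdot\Theta_{m-1}$. Its image is an $m$-dimensional space of entire functions that does not depend on $u_0,\dots,u_{m-1}$. For generic values of these points, evaluation at them is injective on that image, and $Q_0,\dots,Q_{m-1}$ is a basis of the subspace. This contradicts \eqref{contra}.
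\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
(i) Let $\Psi_0=\det w_k(u_j)$, a nonzero entire solution of \eqref{wedge}, and let $\Psi$ be any solution. For almost all $(u_0,\dots,u_L)$ equation \eqref{wedge} holds for every ordering, Lemma~\ref{lem:words} applies by Lemma~\ref{lem:minors}, and $\Psi_0$ is nonzero on all words. A minor of size $L$ is nonzero, so $\dim\ker\mathsf A\le1$. Hence $q\coloneqq\Psi/\Psi_0$ satisfies $q(u_0,\dots,u_{L-1})=q(u_1,\dots,u_L)$ almost everywhere. Applying this $L$ times gives $q(u_1,\dots,u_L)=q(u_{L+1},\dots,u_{2L})$ outside a null set in $\C^{2L}$. Almost all sections of a null set are null, so $q$ is constant almost everywhere.

(ii) If $Z$ is regular, then $\Psi$ is entire and vanishes whenever $[u_i\pm u_j]=0$ for some $i\ne j$. In \eqref{wedge} put $u_0=\epsilon u_i+\varpi$ with $\epsilon\in\{1,-1\}$ and $\varpi\in\Lambda$. Two terms survive:
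\[
w(u_i)\,\Psi(u_0,u_1,\dots,\widehat{u_i},\dots,u_L)=(-1)^{i-1}\,w(u_0)\,\Psi(u_1,\dots,u_L)\ .
\]
By \eqref{WD}, $w(u_0)=P(u_0+\eta)\chi(u_0-\eta)Q_0(u_0-\gamma)/[2u_0-\gamma]$, which is generically nonzero. The ratio $w(u_0)/w(u_i)$ is the automorphy factor of $\Theta_{2L-2}$. Taking $u_0=u_i$ for all $i$ shows that $\Psi$ is antisymmetric. Taking $i=1$ then shows that $\Psi\in\bigwedge^L\Theta_{2L-2}$.

It follows that the linear form $w\mapsto(w\wedge\Psi)(u_0,\dots,u_L)$ on $\Theta_{2L-2}$ changes at most by a sign when the $u_\rho$ are permuted or negated. By \eqref{wedge} it thus annihilates $W\Delta_{u_\rho}Q_\rho$ and $W\Delta_{-u_\rho}Q_\rho$ for every $\rho$. At generic points the $Q_\rho$ span $\Theta_L$, so by Lemma~\ref{lem:Delta} the form annihilates $U$. Hence $w\wedge\Psi=0$ in $\bigwedge^{L+1}\Theta_{2L-2}$ for all $w\in U$. This means that $\Psi$ is divisible by $w_1\wedge\dots\wedge w_{L-d}$. Conversely, every such $\Psi$ gives a regular solution. The solution space is thus isomorphic to $\bigwedge^d(\Theta_{2L-2}/U)$, and $\dim(\Theta_{2L-2}/U)=L+d-1$. If $d\ge1$ then $L\ge2$, so its dimension exceeds one.
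\end{proof}

\subsection{Multiple-integral formula}\label{sec:int}

Put $s_n(u)\coloneqq2\sinh2nu$ and $p_n\coloneqq1/(2\cosh n\gamma)$. In Appendix~\ref{app:theta} we show that
\begin{equation}\label{fourier}
G(u,\mu)=\sum_{n\ge1}r_n\,p_n\,s_n(u)\,s_n(\mu)\ ,\qquad G^\circ(u,\mu)=\sum_{n\ge1}p_n\,s_n(u)\,s_n(\mu)
\end{equation}
for $|\re u|+|\re\mu|<\eta$. Thus the two kernels differ only by the multipliers $r_n=1+O(\E^{-2\varepsilon n})$.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
By continuity we may assume that $\mathsf G\coloneqq(G^\circ(u_i,\mu_j))$ is invertible. Define
\[
\Pi_{ln}\coloneqq p_l\sum_{i,j}s_l(\mu_j)\,(\mathsf G^{-1})_{ji}\,s_n(u_i)\ ,\qquad H_{ln}\coloneqq(\delta_{ln}-\Pi_{ln})\,p_n\ .
\]
Border $\mathsf G$ with a row for $z$ and a column for $z'$. The ratio of the two Cauchy determinants is a Schur complement:
\begin{equation}\label{schur}
G^\circ(z,z')\,\beta(z)\,\tilde\beta(z')=G^\circ(z,z')-\sum_{i,j}G^\circ(z,\mu_j)\,(\mathsf G^{-1})_{ji}\,G^\circ(u_i,z')=\sum_{l,n}s_l(z)\,H_{ln}\,s_n(z')\ .
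\end{equation}
The last series converges absolutely for $|\re z|\le c$ and $|\re z'|\le c'$. Therefore
\begin{equation}\label{H}
H_{ln}=\int\!\frac{\D z\,\D z'}{(\I\pi)^2}\ G^\circ(z,z')\,\beta(z)\,\tilde\beta(z')\,\E^{-2lz-2nz'}\ ,
\end{equation}
both for the contours of the theorem and for $c=c'=0$.

For now replace $r_n$ by $1$ for $n>M$, and regard $r$, $p$ as diagonal $M\times M$ matrices. The identity $\det(1+BB')=\det(1+B'B)$ gives
\begin{equation}\label{sylv}
\cR_L=\det{}_M\big(1+(r-1)\Pi\big)=\det{}_M\big(r-(r-1)Hp^{-1}\big)=\prod_{n\le M}r_n\ \det{}_M(1-vH)\ ,
\end{equation}
where $v$ is diagonal with entries
\[
v_n=\frac{r_n-1}{r_n\,p_n}=\frac{\sinh n(\omega-2\gamma)}{\sinh n(\omega-\gamma)}=O\big(\E^{(\gamma-2\varepsilon)n}\big)\ .
\]
Expand $\det_M(1-vH)=\sum_m\frac{(-1)^m}{m!}\sum_{n_1,\dots,n_m\le M}\prod_av_{n_a}\,\det(H_{n_an_b})$. By \eqref{H},
\[
\det(H_{n_an_b})=\int\!\frac{\D^mz\ \D^mz'}{(\I\pi)^{2m}}\ \det G^\circ(z_a,z'_b)\,\prod_a\beta(z_a)\,\tilde\beta(z'_a)\,\E^{-2n_a(z_a+z'_a)}\ .
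\]
Summing over the $n_a$ gives \eqref{int} with $E$ and $V$ truncated at $n=M$.

Now let $M\to\infty$. Since $c+c'>\eta-\varepsilon$, the series for $V$ converges uniformly on the contours. By Hadamard's inequality the $m$th term is at most $C^mm^{m/2}/m!$, uniformly in $M$ and locally uniformly in the $u_i$ and $\mu_j$. We may therefore pass to the limit term by term.
\end{proof}

\subsection{Thermodynamic limit}\label{sec:thermo}

For real parameters the ratio $\cR_L$ is an expectation value. The reason is that
\begin{equation}\label{TP}
\det(\sinh k_iu_j)>0\qquad\text{for }0<k_1<\dots<k_L\ ,\quad0<u_1<\dots<u_L\ .
\end{equation}
To see this, apply the Cauchy--Binet formula to the Taylor series of $\sinh$. Every term is a positive multiple of a product of two generalized Vandermonde determinants, and these are positive.

\begin{proof}[Proof of Theorem~\ref{thm:thermo}]
The even function $X$ increases from $0$ to $\infty$ on $[0,\eta)$, and $X(u)X(\eta-u)=1$. Hence $0\le x_iy_j<1$. By symmetry, evenness and continuity we may assume that the $u_i$, and likewise the $\mu_j$, are positive and strictly increasing.

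By \eqref{fourier}, \eqref{TP} and Cauchy--Binet,
\[
\mathbb P(S)\coloneqq\frac1{\det\mathsf G}\,\prod_{n\in S}p_n\ \det\big(s_n(u_i)\big)_{n\in S,\,i}\ \det\big(s_n(\mu_j)\big)_{n\in S,\,j}
\]
is a probability measure on the $L$-element sets $S$ of positive integers, and $\cR_L=\mathbb E\prod_{n\in S}r_n$. Thus
\begin{equation}\label{holes}
\cR_L/E=\mathbb E\prod_{n\notin S}r_n^{-1}\ ,\qquad\text{so that}\qquad|\cR_L/E-1|\le C\sum_{n\ge1}\E^{-2\varepsilon n}\ \mathbb P(n\notin S)\ ,
\end{equation}
where we used that $\log r_n=O(\E^{-2\varepsilon n})$ is summable. The first equality in \eqref{sylv} holds for arbitrary multipliers. Taking the $n$th one to be $0$ and all others to be $1$ gives $\mathbb P(n\notin S)=1-\Pi_{nn}=H_{nn}/p_n$.

We estimate \eqref{H} with $c=c'=0$. On the imaginary axis $-X$ takes values in $[0,\mathsf k]$, so $G^\circ$ is bounded. With $q=-X(z)$ and $q'=-X(z')$ we have
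\begin{equation}\label{bb}
0\le\beta(z)\,\tilde\beta(z')=\prod_{i=1}^L\frac{q+x_i}{1+q\,y_i}\ \frac{q'+y_i}{1+q'x_i}\le\varrho\ .
\end{equation}
Indeed, each fraction increases with $q$ or $q'$ because $x_iy_i<1$, and at $q=q'=\mathsf k$ the product equals \eqref{rho}. Hence $\mathbb P(n\notin S)\le\min(1,C\E^{\gamma n}\varrho)$. Inserting this in \eqref{holes} and splitting the sum at $\E^{\gamma n}\varrho=1$ proves \eqref{bound}, with the logarithm when $2\varepsilon=\gamma$. If \eqref{window} holds with a fixed margin, the factors of $\varrho$ are bounded away from $1$.

For the lower bound, note that all $r_n-1$ have the same sign. So \eqref{holes} gives $|\cR_L/E-1|\ge|1-r_1^{-1}|\,H_{11}/p_1$. Since \eqref{schur} is odd in each variable,
\[
H_{11}=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\big({-G^\circ}(\I s,\I s')\sin2s\,\sin2s'\big)\,\beta(\I s)\,\tilde\beta(\I s')\,\D s\,\D s'\ .
\]
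By \eqref{XY} the bracket is nonnegative, and it is comparable to $(s-\frac\pi2)^2(s'-\frac\pi2)^2$ near $s=s'=\frac\pi2$. Within distance $L^{-1/2}$ of that point we have $q,q'=\mathsf k-O(1/L)$. The logarithmic derivatives of the fractions in \eqref{bb} are at most $1/q$ and $1/q'$, so $\beta\tilde\beta\ge\varrho/C$ there. Thus $H_{11}\ge C^{-1}L^{-3}\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trig}\,(i) and (ii)]
For (i) the preceding proof applies with $\omega=\infty$, $\varepsilon=\gamma$ and $r_n=1+\E^{-2n\gamma}$.

For (ii), expanding \eqref{phi} with $f'/f=\coth$ in geometric series gives
\[
G=\sum_{n\ge1}(1-\E^{-2n\gamma})\,\E^{-2n\lambda}\,s_n(\mu)\ ,\qquad G^\circ=\sum_{n\ge1}\E^{-2n\lambda}\,s_n(\mu)\ .
\]
So \eqref{holes} holds with $r_n=1-\E^{-2n\gamma}$, $p_n=1$ and $\varepsilon=\gamma$, once $s_n(u)$ is replaced by $\E^{-2n\lambda}$. As in \eqref{schur}, $\mathbb P(n\notin S)$ is the coefficient of $\E^{-2nz+2nz'}$ in
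\[
\frac{\sinh2z'}{\cosh2z-\cosh2z'}\ \prod_{i=1}^L\frac{\cosh2z-\cosh2\lambda_i}{\cosh2z-\cosh2\mu_i}\ \frac{\cosh2\mu_i-\cosh2z'}{\cosh2\lambda_i-\cosh2z'}\ .
\]
For imaginary $z'$ the last fraction lies between $0$ and $\cosh^2\mu_i/\cosh^2\lambda_i\le\sech^2\delta$. The one before it tends to $1$ uniformly as $\re z\to\infty$. Fixing $\re z$ large enough gives $\mathbb P(n\notin S)\le\min(1,C\E^{Cn-cL})$, and \eqref{holes} completes the proof.
\end{proof}

In the disordered regime the sum over $n$ becomes an integral and the product $E$ has no analogue. Part (iii) therefore needs a finer analysis, which is given in Appendix~\ref{app:dis}.

\section{Conclusion}\label{sec:concl}

The coefficients of Lamers' equation factorize into a Sklyanin operator and a discrete Wronskian (Proposition~\ref{prop:fact}). As a result the equation determines its solution up to scale, without any analytic input, precisely when the inhomogeneities contain no complete string (Theorem~\ref{thm:uniq}). Comparison with a Cauchy determinant on a second elliptic curve gives an integral formula (Theorem~\ref{thm:int}) and the homogeneous and thermodynamic limits (Theorems \ref{thm:thermo} and~\ref{thm:trig}).

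Some questions remain. Our asymptotic results use positivity, so they do not cover general complex parameters, and the rational degenerations between the three trigonometric regimes have not been treated. We do not claim that the exponent $\alpha$ is optimal for $\gamma>2\omega/3$, and we give no rate of convergence in \eqref{dis}. It would also be interesting to know whether Proposition~\ref{prop:fact} has a counterpart for nondiagonal reflection or in higher rank.

\appendix

\section{Theta functions}\label{app:theta}

\subsection{Even theta functions}

The function \eqref{f} satisfies $[x+\I\pi]=-[x]$, $[x+\omega]=-\E^{2x+\omega}[x]$ and the addition rule
\begin{equation}\label{add}
[x\pm z,\,y\pm v]-[x\pm v,\,y\pm z]=[x\pm y,\,z\pm v]\ .
\end{equation}
The space $\Theta_n$ consists of $[x]^{2n}$ times the polynomials of degree at most $n$ in $\wp(x)$, and $[x\pm y]$ is a constant multiple of $[x]^2[y]^2(\wp(x)-\wp(y))$; see \cite{WW}. By Vandermonde's formula, any basis $g_0,\dots,g_n$ of $\Theta_n$ therefore satisfies
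\begin{equation}\label{vdm}
\det g_k(z_j)=\text{const}\cdot\prod_{i<j}[z_j\pm z_i]
\end{equation}
with a nonzero constant. An odd entire function with the quasiperiodicity of $[x]^{2n+4}$ vanishes on $\frac12\Lambda$, so it is $[2x]$ times an element of $\Theta_n$.

\subsection{Fourier series}

Let $\varphi(x)\coloneqq(f'/f)(\eta+x)+(f'/f)(\eta-x)$. Then
\begin{equation}\label{phi}
2\,G(u,\mu)=\varphi(u+\mu)-\varphi(u-\mu)\ ,
\end{equation}
since both sides are odd elliptic functions of $u$ with the same simple poles and residues. Under $(\gamma,x)\mapsto(\omega-\gamma,x-\omega/2)$ the function $\varphi$ becomes $2-\varphi$, so $G$ changes sign as claimed below \eqref{window}.

From \eqref{f} we get $(f'/f)(x)=1+2\sum_{n\ge1}\sinh n(\omega-2x)/\sinh n\omega$ for $0<\re x<\omega$. Hence
\[
\varphi(x)=2+4\sum_{n\ge1}\frac{\sinh n(\omega-\gamma)}{\sinh n\omega}\,\cosh2nx\ ,\qquad|\re x|<\eta\ .
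\]
The fraction equals $r_np_n$, which proves the first series in \eqref{fourier}. The second follows from the classical formulas \cite[Ch.~XXII]{WW}
\[
\vartheta^2\dn(\I\vartheta^2x)=1+4\sum_{n\ge1}p_n\cosh2nx\ ,\qquad\dn(a+b)-\dn(a-b)=-\frac{2\,\mathsf k^2\sn a\cn a\,\sn b\cn b}{1-\mathsf k^2\sn^2a\,\sn^2b}\ .
\]
The properties of $X$ used in Section~\ref{sec:thermo} are standard properties of $\sn$, given that its quarter periods are $\vartheta^2\pi/2$ and $\I\vartheta^2\eta$.

\section{Normalization of the determinant}\label{app:norm}

It suffices to prove \eqref{Filali} for generic parameters. By \eqref{add}, $W$ maps $P(x)[x\pm v]/[x\pm\mu_k]$ to $[\gamma,\mu_k\pm v]\prod_{j\ne k}D(u,\mu_j)$. Evaluating these $L$ functions at $u=\eta-\mu_i$ gives an invertible diagonal matrix, so they form a basis of $U$. By Theorem~\ref{thm:uniq}, \eqref{Filali} therefore holds up to a factor independent of the $\lambda_i$.

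To fix this factor take $\lambda_i=-\mu_i$ and use Korepin's freezing argument \cite{Kor}. Let $|m\rangle$ be the state whose first $m$ spins are $-$ and whose other spins are $+$. Apply \eqref{mono} at $\lambda=-\mu_m$ to $e_-\otimes|m-1\rangle$. As $R(0,\theta)$ is $[\gamma]$ times the permutation, the auxiliary spin turns to $+$ at site $m$ on the way in. On the way out it must stay $+$, since it could not turn back. Thus $\mathcal B(-\mu_m)|m-1\rangle$ equals $|m\rangle$ times
\[
k_+(-\mu_m)\ \frac{[\theta-(L-m+1)\gamma]}{[\theta-(L-2m+1)\gamma]}\ \prod_{j=1}^L[\mu_j-\mu_m+\gamma]\,\prod_{j>m}[\gamma-\mu_m-\mu_j]\,\prod_{j\le m}[-\mu_m-\mu_j]\ ,
\]
where the $\theta$-dependent parts of the $m$ weights $b_+$ have telescoped. The product over $m$ is
\[
\cZ(-\mu_1,\dots,-\mu_L)=C_L\prod_{i}\frac{[-2\mu_i]}{[\theta+\zeta-\mu_i]}\ \prod_{i,j}[\mu_j-\mu_i+\gamma]\ \prod_{i<j}[\mu_i+\mu_j-\gamma,\,\mu_i+\mu_j]\ .
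\]
At this point only the diagonal term of the determinant in \eqref{Filali} survives, and it has the same value.

\section{The disordered regime}\label{app:dis}

Here we prove Theorem~\ref{thm:trig}\,(iii). In the spirit of \cite{BCW} we replace a finite-rank kernel by a limiting one, which turns out to be a generalized sine kernel in the sense of \cite{KKMST}. Positive constants $c,C$ depend only on $\xi$ and $\delta$. Each term of $A$ equals $\cos(a_i+b_i)\cos(a_i-b_i)$, so $cL\le A\le L$. As before we may take the $a_i$, and the $b_j$, positive and distinct.

Let $p(k)\coloneqq\sech(\pi k/2)$. Insert in \eqref{phi} the Laplace transform used in \cite{Zin},
\[
\cot(y+x)+\cot(y-x)=\int_{\mathbb R}\E^{kx}\,\frac{\sinh k(\pi/2-y)}{\sinh(k\pi/2)}\,\D k\ ,\qquad|x|<y<\frac\pi2\ ,
\]
with $y=\pi/2\xi$, and rescale $k$ by $\xi$. This gives
\begin{equation}\label{laplace}
G=\frac\pi\gamma\int_0^\infty r(k)\,p(k)\,\sinh ka\,\sinh kb\ \D k\ ,
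\end{equation}
and $G^\circ$ is the same integral with $r=1$. From now on we drop the common factor $\pi/\gamma$.

For $\xi=2$ we have $r=1$ and there is nothing to prove. Otherwise $r=1+\epsilon\sigma^2$, where $\epsilon\in\{1,-1\}$ and $\sigma$ is a positive even Schwartz function with $\sigma^2\le|\xi-2|/\xi<1$. Fix $0<c_1<\pi/4$ with $\sigma(k)\le C\E^{-3c_1|k|}$. Put $M\coloneqq c_1^{-1}\log L$, and let $\sigma_M$ equal $\sigma$ on $[0,M]$ and zero elsewhere.

By Andr\'eief's identity and \eqref{TP}, $\cR_L=\mathbb E\prod_{i=1}^Lr(k_i)$ for a probability measure on $(0,\infty)^L$. Replacing $\sigma$ by $\sigma_M$ thus changes $\cR_L$ by a factor $1+O(1/L)$. As in \eqref{sylv} we obtain a determinant on $L^2(0,\infty)$:
\begin{equation}\label{trunc}
\cR_L\sim\det(1+\epsilon\,\sigma_M\Pi\,\sigma_M)\ ,\qquad\Pi(k,l)\coloneqq\sqrt{p(k)p(l)}\,\sum_{i,j}\sinh(kb_j)\,(\mathsf G^{-1})_{ji}\sinh(la_i)\ .
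\end{equation}

\subsection{The limiting kernel}

Let $T\coloneqq\frac12\log4A$, let $\psi(k)\coloneqq-\arg\Gamma(\frac{1+\I k}2)$ be continuous with $\psi(0)=0$, and define
\begin{equation}\label{S}
\Phi(k)\coloneqq Tk+\psi(k)\ ,\qquad S(k,l)\coloneqq\frac{\sin(\Phi(k)-\Phi(l))}{\pi(k-l)}\ .
\end{equation}

\begin{lemma}\label{lem:kernel}
For $0\le k,l\le M$ we have $|\Pi(k,l)-S(k,l)+S(k,-l)|\le CL^{-1}\E^{c_1(k+l)}$.
\end{lemma}

\begin{proof}
At $a=\I s$, $b=\I s'$ we have $G^\circ=-\frac12(\sech(s-s')-\sech(s+s'))$. The first equality in \eqref{schur} holds with
\[
\beta(s)=\prod_{i=1}^L\frac{\sinh^2s+\sin^2a_i}{\sinh^2s+\cos^2b_i}\ ,\qquad\tilde\beta(s')=\prod_{i=1}^L\frac{\sinh^2s'+\sin^2b_i}{\sinh^2s'+\cos^2a_i}\ .
\]
By \eqref{laplace}, the sum over $i,j$ in \eqref{schur} is minus the double sine transform of $\sqrt p\,\Pi\sqrt p$. Inverting the transform gives $\sqrt{p(k)p(l)}\,\Pi(k,l)=I(k,l)-I(k,-l)$, where
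\[
I(k,l)\coloneqq\frac1{2\pi^2}\iint_{\mathbb R^2}\E^{\I ks-\I ls'}\,\frac{1-\beta(s)\tilde\beta(s')}{\cosh(s-s')}\ \D s\,\D s'\ .
\]

\emph{A model integral.} Put $\beta_0(s)\coloneqq\exp(-4A\E^{-2s})$. Let $I_0$ be the same integral with $\beta(s)\tilde\beta(s')$ replaced by $\beta_0(s)\beta_0(s')+\beta_0(-s)\beta_0(-s')$. Use the variables $x=s-s'$ and $y=(s+s')/2$, and write $q=k-l$ and $\Omega=8A\cosh x$. Integration by parts gives
\[
\int_{\mathbb R}\E^{\I qy}\Big(1-\E^{-\Omega\E^{-2y}}-\E^{-\Omega\E^{2y}}\Big)\D y=\frac2q\,\im\Big(\Omega^{\I q/2}\,\Gamma(1-\tfrac{\I q}2)\Big)\ .
\]
The integral over $x$ follows from Euler's beta integral in the form
\[
\int_{\mathbb R}\frac{\E^{\I(k+l)x/2}\ \D x}{(2\cosh x)^{1-\I q/2}}=\frac{\Gamma(\frac{1-\I k}2)\,\Gamma(\frac{1+\I l}2)}{2\,\Gamma(1-\frac{\I q}2)}\ .
\]
Since $|\Gamma(\frac{1+\I k}2)|^2=\pi p(k)$, the result is $I_0(k,l)=\sqrt{p(k)p(l)}\,S(k,l)$.

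\emph{Pointwise estimates.} Let $c_2\coloneqq\pi/4-c_1$. Consider the half-strip $\re s\ge s_0$, $|\im s|\le c_2$, where $s_0$ is a large constant. There $\log\beta(s)=-4A\E^{-2s}+O(L\E^{-4\re s})$. With $\upsilon\coloneqq L\E^{-2\re s}$, and using $\cos2c_2>0$, we get
\begin{equation}\label{est}
|\beta(s)|,\ |\beta_0(s)|\le\E^{-c\upsilon}\ ,\qquad|\beta(s)-\beta_0(s)|\le CL^{-1}\upsilon^2\E^{-c\upsilon}\ ,\qquad|\beta_0(-s)|\le\exp(-cL\E^{2\re s})\ .
\end{equation}
On the interval $[-s_0,s_0]$ both $\beta$ and $\beta_0$ are at most $\E^{-cL}$. The same bounds hold for $\tilde\beta$, and $\beta,\tilde\beta$ are even.

\emph{Contour shift.} The difference $I_0-I$ is the integral with numerator
\[
\mathcal E=\beta(s)\tilde\beta(s')-\beta_0(s)\beta_0(s')-\beta_0(-s)\beta_0(-s')\ .
\]
Move the parts $|\re s|\ge s_0$ of the $s$-contour to $\im s=c_2\operatorname{sgn}k$, joining them to $[-s_0,s_0]$ by vertical segments. Do the same for $s'$ with $\im s'=-c_2\operatorname{sgn}l$. This is allowed because the integrand decays exponentially and $|\im(s-s')|\le2c_2<\pi/2$. The latter also gives $|\sech(s-s')|\le C\E^{-|\re(s-s')|}$.

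If $s$ or $s'$ lies on the central interval or on a vertical segment, then $|\mathcal E|\le3\E^{-cL}$ and $|\E^{\I ks-\I ls'}|\le1$. This part contributes $O(\E^{-cL})$. On the horizontal rays $|\E^{\I ks-\I ls'}|=\E^{-c_2(|k|+|l|)}$, and by symmetry there are two cases.
\begin{itemize}
\item If both variables are on the right, then $|\mathcal E|\le|\beta-\beta_0|(s)+|\tilde\beta-\beta_0|(s')+|\beta_0(-s)|$. By \eqref{est} the integral against $|\sech(s-s')|$ is $O(1/L)$.
\item If $s$ is on the right and $s'$ on the left, then $|\mathcal E|\le|\beta(s)\tilde\beta(s')|+|\beta_0(s')|+|\beta_0(-s)|$. The integral is again $O(1/L)$, because $\int_{\mathbb R}\E^{-x}\exp(-cL\E^{-2x})\,\D x=O(L^{-1/2})$.
\end{itemize}
Altogether $|I-I_0|\le CL^{-1}\E^{-c_2(|k|+|l|)}+C\E^{-cL}$. Dividing by $\sqrt{p(k)p(l)}\ge\E^{-\pi(|k|+|l|)/4}$ and using $M=O(\log L)$ proves the lemma.
\end{proof}

Let $\mathsf P$ be the orthogonal projection of $L^2(\mathbb R)$ onto negative frequencies. Its kernel is $\frac12\delta(k-l)+\text{p.v.}\,\frac1{2\pi\I(k-l)}$. If $\mathsf U$ denotes multiplication by $\E^{\I\Phi}$, then
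\begin{equation}\label{SP}
S=\mathsf U\mathsf P\mathsf U^*-\mathsf U^*\mathsf P\mathsf U\ .
\end{equation}
This is a difference of two orthogonal projections, so $\|S\|\le1$. The operator $B\coloneqq\sigma S\sigma$ has a Schwartz kernel, hence is trace class, and $\|B\|\le|\xi-2|/\xi<1$. It commutes with the reflection $\mathsf J\colon k\mapsto-k$. Its restriction $B_-$ to odd functions has the kernel $\sigma(k)(S(k,l)-S(k,-l))\sigma(l)$ on $(0,\infty)$.

Since $\psi'(k)=O(\log(2+|k|))$, we have $|S(k,l)|\le C\log(L(2+|k|+|l|))$. Hence the Hilbert--Schmidt norm $\|B_-\|_2$ is $O(\log L)$. By Lemma~\ref{lem:kernel} and the choice of $M$, the kernel of $B'\coloneqq\sigma_M\Pi\,\sigma_M-B_-$ is bounded by $CL^{-1}\log L\ \E^{-c_1(k+l)}$. So $\tr B'$ and $\|B'\|_2$ are $O(L^{-1}\log L)$. For $m\ge2$,
\[
|\tr(B_-+B')^m-\tr B_-^m|\le m\,\|B'\|_2\,\big(\|B_-\|_2+\|B'\|_2\big)\,\big(\|B_-\|+\|B'\|_2\big)^{m-2}\ .
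\]
Summing the series for $\log\det$ and using \eqref{trunc}, we find
\begin{equation}\label{RB}
\cR_L\sim\det(1+\epsilon B_-)\ .
\end{equation}
The right-hand side depends on $L$, the $a_i$ and the $b_j$ only through $T$, which tends to infinity.

\subsection{Evaluation of the determinant}

Replace $\psi$ by $\nu\psi$ in \eqref{S}, with $0\le\nu\le1$. For $\nu=0$ we have $S(k,l)-S(k,-l)=\frac2\pi\int_0^T\sin kx\sin lx\,\D x$. The determinant is then that of the identity plus the operator on $L^2(0,T)$ with kernel $\frac2\pi\int_0^\infty(r(k)-1)\sin kx\sin ky\,\D k$. This is a truncated Bessel operator of order $\frac12$. For such an operator, with $\log r$ a Schwartz function, the theorem of Basor and Ehrhardt \cite{BE} states that as $T\to\infty$
\begin{equation}\label{BE}
\log\det(1+\epsilon B_-)\big|_{\nu=0}=T\,\ell(0)-\tfrac14\log r(0)+\tfrac12\int_0^\infty x\,\ell(x)^2\,\D x+o(1)\ .
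\end{equation}
From $r(k)=(1+\E^{-\pi k})(1-\E^{-(\xi-1)\pi k})/(1-\E^{-\xi\pi k})$ one finds $\ell(0)=2\kappa$, so that $\E^{T\ell(0)}=(4A)^\kappa$.

It remains to find the dependence on $\nu$. Let $\mathsf H\coloneqq\I[\psi,\mathsf P]$, where the brackets now denote a commutator. Its kernel is $(\psi(k)-\psi(l))/(2\pi(k-l))$, so $\sigma\mathsf H\sigma$ has a Schwartz kernel and is trace class. As $\psi$ is odd we have $\mathsf J\mathsf U\mathsf J=\mathsf U^*$ and $\mathsf J\mathsf H\mathsf J=\mathsf H$. Then \eqref{SP} gives $\partial_\nu S=\mathsf U\mathsf H\mathsf U^*+\mathsf J\,\mathsf U\mathsf H\mathsf U^*\mathsf J$, whence
\[
\partial_\nu\log\det(1+\epsilon B_-)=\epsilon\,\tr\Big((1-\mathsf U^{*2}\mathsf J)\,(1+\epsilon\,\mathsf U^*B\mathsf U)^{-1}\,\sigma\mathsf H\sigma\Big)\ .
\]
This is bounded uniformly in $T$ and $\nu$. As $T\to\infty$, the operator $\mathsf U^*S\mathsf U=\mathsf P-\mathsf U^{*2}\mathsf P\mathsf U^2$ tends strongly to $\mathsf P$, because $\E^{2\I Tk}$ shifts frequencies up by $2T$. Moreover $\mathsf U^{*2}\mathsf J$ tends weakly to zero, by the Riemann--Lebesgue lemma. With $\mathsf C\coloneqq\sigma\mathsf P\sigma$ the derivative therefore tends to
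\begin{equation}\label{limit}
\epsilon\,\tr\big((1+\epsilon\mathsf C)^{-1}\,\I[\psi,\mathsf C]\big)=\sum_{m\ge1}\frac{(-1)^{m-1}\epsilon^m}{m}\,\tr\I[\psi,\mathsf C^m]\ .
\end{equation}

The commutator of $\mathsf P$ with a Schwartz function is trace class. Hence $\mathsf C^m=\sigma^m\mathsf P\sigma^m+\sigma\mathsf T_m\sigma$ with $\mathsf T_m$ trace class. Since $\psi\sigma$ is bounded, $\tr[\psi,\sigma\mathsf T_m\sigma]=0$. Thus
\[
\tr\I[\psi,\mathsf C^m]=\tr(\sigma^m\mathsf H\sigma^m)=\frac1{2\pi}\int_{\mathbb R}\sigma^{2m}\,\psi'\,\D k\ ,
\]
and \eqref{limit} equals $\frac1\pi\int_0^\infty\psi'\log r\,\D k$, where $\psi'(k)=-\frac12\re\frac{\Gamma'}\Gamma(\frac{1+\I k}2)$. Integrate over $\nu\in[0,1]$ by dominated convergence and add \eqref{BE}. Together with \eqref{RB} this gives \eqref{dis} and \eqref{Exi}.\qed

\end{document}
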